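\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inv}{inv}

\title{Multi-type exclusion in discrete time:\\
all invariant measures and all entrance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multi-type asymmetric exclusion process on $\ZZ$ in discrete
time, with the bonds updated once per step in an arbitrary fixed order.
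Martin and Schmidt found the spatially homogeneous invariant measures for
three such orders in the totally asymmetric case. We determine all invariant
measures, for every order and every strength of the asymmetry, without
assuming translation invariance. We also remove the assumption of
stationarity: every entrance law is constant in time. Hence every long-time
limit point, from any initial condition, is a mixture of queueing measures
and blocking measures. The main step is a comparison with the
continuous-time generator which is uniform in the initial condition. We also
give a direct proof, valid for arbitrary initial configurations, that
overtaking probabilities in the TASEP with sequential updates agree with
those in continuous time.

\noindent{\scshape Keywords:} TASEP, ASEP, multi-type, stochastic six-vertex
model, invariant measure, entrance law.

\noindent{\scshape AMS Mathematics Subject Classification:} 82C22, 60K35
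\end{abstract}

\section{Introduction}

In the \textit{asymmetric simple exclusion process} (ASEP) each site of $\ZZ$
holds a particle or a hole. A particle changes places with a hole on its
right at rate $1$, and with a hole on its left at rate $q\in[0,1)$. The case
$q=0$ is the TASEP. In the multi-type version the particles carry types, and
each particle treats those of higher type as holes.

In discrete time each bond is activated with probability $\beta\in(0,1)$ at
each step. Updates at adjacent bonds do not commute, so their order is part
of the model. The usual choices are right to left, left to right, and even
bonds before odd bonds. For $q>0$ the left-to-right rule is the stochastic
six-vertex model in a moving frame. We allow any order, periodic or not.

For one type of particle in continuous time, Liggett \cite{Lig76} showed that
the extremal invariant measures are the Bernoulli measures and the blocking
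measures. Ferrari and Martin \cite{FM07} built the translation invariant
multi-type measures of the TASEP from queues in tandem, and stated the
corresponding classification. Martin \cite{Mar20} extended the construction
to $q>0$. In discrete time, sequential updates were considered in
\cite{FM06}. Martin and Schmidt \cite[Theorem 3.2]{MS} gave the queueing
construction for $q=0$ and the three usual orders, with uniqueness among
ergodic measures that are invariant under translations (even translations for
the third order). For the multi-type six-vertex model, translation invariant
stationary measures were constructed by Aggarwal, Nicoletti and Petrov
\cite{ANP}, and their uniqueness in that class was proved by Drillick and
Haunschmid-Sibitz \cite{DH}. The closest result without translation
invariance is that of Lin \cite{Lin}, who found all stationary measures of
the six-vertex model with a single type of particle.

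In this paper we classify all invariant measures, for any number of types,
any $q\in[0,1)$ and any update order. We then show that nothing else can
occur as a long-time limit, whatever the initial conditions. In particular
there are no time-periodic states and no travelling waves. This second
statement appears to be new even for the single-type six-vertex model. In
continuous time, limit points of one-dimensional finite-range systems are
always invariant, by a theorem of Mountford \cite{Mou} (see also Ram\'irez
and Varadhan \cite{RV}). That theorem has no general counterpart in discrete
time; see Chassaing and Mairesse \cite{CM}.

Our proof inserts one extra swap into the discrete dynamics. The braid
relation moves this swap forward in time until it merges with a swap already
present. So the insertion has the same effect as a small, essentially local,
change in the law of the noise. A second moment bound then shows that the
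continuous-time generator acts trivially in the long run. The averaging over
scales in this bound is the familiar one from Mermin--Wagner arguments and
from \cite{Mou,NP}. Moving a crossing through a lattice by local random moves
is in the spirit of Bufetov and Petrov \cite{BP}.

Martin and Schmidt also found, by way of speed processes, that the final
ordering of the particles in the TASEP started from $\xi(x)=x$ has the same
law for sequential updates as in continuous time. They asked for a direct
explanation. We give one, and it applies to every initial configuration of
distinct types.

Section 2 defines the models and Section 3 states the results. The proofs are
in Section 4. Section 5 comments on fully parallel updates and on other
questions that we leave open.

\section{Model}

\subsection{Models in continuous and discrete time}

Fix $N\ge1$, $q\in[0,1)$ and $\beta\in(0,1)$. The state space is
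$E=\{1,\dots,N+1\}^\ZZ$, and type $N+1$ represents a hole. Bond $x$ joins the
sites $x$ and $x+1$. Let $\pi_x$ be the Markov kernel which sorts the types on
bond $x$ into decreasing order with probability $1-q$, and exchanges them with
probability $q$. So an increasing pair is always swapped, and a decreasing
pair is swapped with probability $q$. In a product of kernels the leftmost
factor acts first in time. We write $mA$ and $Af$ for the action of a kernel
on measures and on functions. The Hecke relations hold
\cite[Lemma 3.3]{AAV}:
\begin{equation}\label{hecke}
\begin{gathered}
\pi_x^2=(1-q)\pi_x+qI,\qquad
\pi_x\pi_{x+1}\pi_x=\pi_{x+1}\pi_x\pi_{x+1},\\
\pi_x\pi_y=\pi_y\pi_x\quad\text{if }|x-y|\ge2.
\end{gathered}
\end{equation}

The continuous-time model, R0, has generator $L=\sum_x L_x$, where
$L_x=\pi_x-I$. We denote its semigroup by $(S_u)_{u\ge0}$.

In one step of the discrete-time model each bond is \textit{active} with
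probability $\beta$, independently, and $\pi_x$ is applied at each active bond
$x$. Thus bond $x$ is updated by the kernel
\[
g_x=(1-\beta)I+\beta\pi_x .
\]
Only the relative order of adjacent bonds matters. An \textit{update order} is
therefore a sequence $\eps\in\{+,-\}^\ZZ$, where $\eps_x=+$ means that bond $x$
is updated before bond $x-1$. The active bonds join the sites into finite
\textit{blocks}, so this defines a Feller kernel $P_\eps$. The three rules of
\cite{MS} are:
\begin{itemize}
\item Rule R1 (right to left): $\eps\equiv+$.
\item Rule R2 (left to right): $\eps\equiv-$.
\item Rule R3 (even bonds first): $\eps_x=+$ exactly when $x$ is even.
\end{itemize}
The reflection which replaces $\xi(x)$ by $N+2-\xi(-x)$ preserves R0 and
interchanges R1 and R2. For $q>0$, R2 is the shifted stochastic six-vertex
model with weights $b_1=q\beta$ and $b_2=\beta$.

An \textit{entrance law} for $P_\eps$ is a sequence $(m_t)_{t\in\ZZ}$ of
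probability measures on $E$ such that $m_tP_\eps=m_{t+1}$ for all $t$.
Invariant measures correspond to constant entrance laws.

\subsection{Space-time representation}\label{spacetime}

All update orders can be read from one two-dimensional picture. Attach to each
$(x,n)\in\ZZ^2$ an independent \textit{instruction} for bond $x$: do nothing,
sort, or exchange, with probabilities $1-\beta$, $\beta(1-q)$ and $\beta q$.
List the instructions which touch site $x$ in the order used by R1:
\[
\dots,\ (x,n),\ (x-1,n),\ (x,n+1),\ (x-1,n+1),\ \dots
\]
A \textit{field} assigns a type to each site between any two consecutive
entries of its list, in such a way that every instruction is obeyed.

A \textit{cut} is a function $c:\ZZ\to\ZZ$ with $c(x)-c(x-1)\in\{0,1\}$. The
set $\Delta_c=\{(x,n):n\le c(x)\}$ meets each list in an initial segment. Let
$\xi_c\in E$ be the configuration just after these segments. Put
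$\eps(c)_x=+$ if $c(x)=c(x-1)$, and $\eps(c)_x=-$ otherwise. From the lists we
see that $\xi_{c+1}$ is obtained from $\xi_c$ by carrying out the instructions
$(x,c(x)+1)$, $x\in\ZZ$, in the order $\eps(c)$. Every update order comes from
a cut.

If $c\le c'$ are cuts, then $\xi_{c'}$ is a function of $\xi_c$ and the
instructions in $\Delta_{c'}\setminus\Delta_c$. To compute it on a finite set
$A$, trace the lists backwards from $A$, following both sites of a bond at
each active instruction. Almost surely this visits finitely many sites,
because $c'\le c+t$ near $A$ for some finite $t$ and each of these $t$ steps
has finite blocks. We write $K_{c,c'}$ for the resulting Feller kernel. A
random field is \textit{adapted} if, for every cut $c$, the configuration
$\xi_c$ is independent of the instructions outside $\Delta_c$.

\subsection{Projections of multi-type models}

Each of the dynamics commutes with any non-decreasing relabelling of the
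types. In particular the \textit{projections}
\[
\eta^k(x)=\one\{\xi(x)\le k\},\qquad k=1,\dots,N,
\]
evolve as single-type processes. They satisfy $\eta^1\le\dots\le\eta^N$, and
together they determine $\xi$.

\section{Results}

We first describe the invariant measures and entrance laws. We then turn to
limits from arbitrary initial conditions, and finally to overtaking.

\subsection{Invariant measures}

Let $\gamma=(1-\beta)/(1-q\beta)$. For $\rho\in[0,1]$, let $\nu^\eps_\rho$ be
the product measure on $\{0,1\}^\ZZ$ with density
\[
\rho\quad\text{where }\eps_x=+,\qquad\qquad
\frac{\gamma\rho}{1-\rho+\gamma\rho}\quad\text{where }\eps_x=-.
\]
So the odds of finding a particle are multiplied by $\gamma$ at the sites of
sign $-$. We write $\nu_\rho$ for the i.i.d.\ measure of density $\rho$.

Let $w\in E$ be non-increasing and not constant. Let $\Omega_w$ be the
countable set of configurations obtained from $w$ by finitely many swaps. For
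$\xi\in\Omega_w$ let $\inv(\xi)=\#\{x<y:\xi(x)<\xi(y)\}$. The \textit{blocking
measure} $M_w$ is the probability measure on $\Omega_w$ with
\[
M_w(\xi)\propto q^{\inv(\xi)}.
\]
The total weight is at most $\prod_{i\ge1}(1-q^i)^{-(N+1)}$, by MacMahon's
formula for $q$-multinomial coefficients. For $q=0$, $M_w$ is the point mass
at $w$. These are the usual Mallows-type measures; see for example \cite{BC}.
Each $\pi_x$ is reversible with respect to $M_w$.

The following is our main result.

\begin{theorem}\label{main}
Let $N\ge1$, $q\in[0,1)$ and $\beta\in(0,1)$, and let $\eps$ be any update
order.
\begin{enumerate}
\item[(a)] For each $\brho=(\rho_1,\dots,\rho_N)$ with
$0\le\rho_1\le\dots\le\rho_N\le1$, there is exactly one $P_\eps$-invariant
measure $\mu^\eps_\brho$ under which $\eta^k$ has law $\nu^\eps_{\rho_k}$ for
every $k$.
\item[(b)] The extremal $P_\eps$-invariant measures are exactly the measures
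$\mu^\eps_\brho$ and $M_w$. Every invariant measure is a mixture of these.
\item[(c)] Every entrance law for $P_\eps$ is constant.
\item[(d)] The models R0, R1 and R2 have the same invariant measures.
\end{enumerate}
\end{theorem}

\begin{remark}
A law on $\mathbb R^\ZZ$ is determined by its images under non-decreasing
relabellings with finite range. Hence (c) and (d) also hold for real-valued
types. The restriction $\beta<1$ is needed: under R3 with $q=0$ and $\beta=1$,
a lone particle on an even site moves two sites at every step, and this gives
a non-constant entrance law.
\end{remark}

For R1, $\mu^\eps_\brho$ is the translation invariant measure of R0
constructed in \cite{FM07,Mar20,ANP}. For other orders the proof obtains it by
reading the stationary R1 field along a cut. When $q=0$ there is a direct
description by queues, as follows.

Since particles jump to the right, time in the queues runs from right to left.
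For an arrival sequence $a$ and a service sequence $s$ in $\{0,1\}^\ZZ$, define
the queue length and the departures by
\[
Q(x)=\Big(\sup_{y\ge x}\sum_{z=x}^y\big(a(z)-s(z)\big)\Big)^+,\qquad
D(a,s)(x)=\min\{s(x),\,Q(x+1)+a(x)\}.
\]
Given sequences $\alpha_1,\dots,\alpha_N$, put $\eta^N=\alpha_N$ and
\begin{equation}\label{tandem}
\eta^k=D\big(\cdots D(D(\alpha_k,\alpha_{k+1}),\alpha_{k+2})\cdots,
\alpha_N\big),\qquad k<N.
\end{equation}
Since $D(a,s)\le s$ and $D$ is monotone in $a$, these are the projections of a
configuration $\xi\in E$.

\begin{theorem}\label{queues}
Let $q=0$ and $0<\rho_1<\dots<\rho_N<1$, and let $\eps$ be any update order. If
the $\alpha_k$ are independent with laws $\nu^\eps_{\rho_k}$, then the
configuration given by \eqref{tandem} has law $\mu^\eps_\brho$.
\end{theorem}

For R1, R2 and R3 this is the construction of \cite[Theorem 3.2]{MS}.

\subsection{Limits from arbitrary initial conditions}

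The key to Theorem \ref{main} is the next estimate. Recall that a measure $m$
is invariant for R0 if and only if $m(Lf)=0$ for all cylinder functions $f$.

\begin{theorem}\label{estimate}
Let $T$ be the kernel of R1 or R2. For every cylinder function $f$ there is a
constant $C=C(f,\beta,q)$ such that
\[
\sup_{\xi\in E}\big|T^nLf(\xi)\big|\le\frac{C}{\sqrt{\log n}}
\qquad\text{for all }n\ge2.
\]
\end{theorem}

Theorem \ref{main} in turn has the following consequences.

\begin{cor}\label{limits}
Let $\eps$ be any update order, let $m_1,m_2,\dots$ be any probability measures
on $E$, and let $t_j\to\infty$.
\begin{enumerate}
\item[(i)] Every weak limit point of $m_jP_\eps^{t_j}$ is a mixture of the
measures $\mu^\eps_\brho$ and $M_w$.
\item[(ii)] If for each $k$ the law of $\eta^k$ under $m_jP_\eps^{t_j}$
converges to $\nu^\eps_{\rho_k}$, then $m_jP_\eps^{t_j}$ converges to
$\mu^\eps_\brho$.
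\item[(iii)] Let $\tau$ be a translation which preserves $\eps$, and suppose
that $mP_\eps^t=m\tau$ for some $t\ge1$. Then $m$ is invariant. If $\tau$ is
not the identity, then $m$ is a mixture of the measures $\mu^\eps_\brho$ alone.
\end{enumerate}
\end{cor}

\begin{remark}
Part (i) says that the law at time $t$ approaches the set of invariant
measures uniformly in the initial condition. Part (ii) turns single-type local
equilibrium results, such as \cite[Theorem 3.3]{MS} or those of Aggarwal
\cite{Agg}, into multi-type results. Part (iii) excludes periodic orbits and
travelling waves.
\end{remark}

\subsection{Multi-type models out of equilibrium}

Let $q=0$, and start from a configuration of distinct real types. If $i<j$ and
particle $i$ is to the right of particle $j$, then it stays there. So each pair
of particles has an eventual order, and together these define the
\textit{final ordering} of the particles.

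\begin{theorem}\label{ordering}
Let $q=0$ and let $\xi:\ZZ\to\mathbb R$ be any injective initial
configuration. The law of the final ordering is the same in R0, R1 and R2, and
does not depend on $\beta$.
\end{theorem}

The case $\xi(x)=x$ is \cite[Corollary 3.11]{MS}. Our proof uses neither
invariant measures nor asymptotic speeds.

\section{Proofs}

Throughout this section $T$ is the kernel of R1, and $\|\cdot\|$ is the
supremum norm. The statements for R2 follow by reflection. We begin with
Theorem \ref{estimate}, since the classification depends on it.

\subsection{Comparison with continuous time}

For $f\in C(E)$ let $\delta_x(f)$ be the largest change in $f$ caused by
altering the type at site $x$. Let $\mathcal C$ be the set of $f\in C(E)$ with
$\sum_x\delta_x(f)<\infty$. We have
$\|L_xf\|\le\delta_x(f)+\delta_{x+1}(f)$, and $\mathcal C$ is a core for the
generator of R0 \cite[Chapter I.3]{Lig85}.

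Let $\omega(x)$ be the indicator that bond $x$ is active, so that the
$\omega(x)$ are i.i.d.\ Bernoulli$(\beta)$. Then $T=\EE\,T_\omega$, where
\[
T_\omega=\cdots\pi_{x+1}^{\omega(x+1)}\pi_x^{\omega(x)}
\pi_{x-1}^{\omega(x-1)}\cdots .
\]
Sites $x$ and $y$ lie in the same block with probability $\beta^{|x-y|}$, so
\[
\delta_x(Tf)\le\sum_y\beta^{|x-y|}\delta_y(f).
\]
Hence $T\mathcal C\subset\mathcal C$. Moreover, applying $T$ multiplies
$\sum_x\beta^{-|x|/2}\delta_x(f)$ by at most $\Lambda=\sum_z\beta^{|z|/2}$.
Choose an integer $v\ge1$ with $\beta^{v/2}\Lambda\le\frac12$. Then for every
cylinder function $f$ there is a constant $C_f$ such that
\begin{equation}\label{cone}
\sum_{|x|>vr}\|L_xT^rf\|\le C_f\,2^{-r}\qquad\text{for all }r\ge1.
\end{equation}

The first lemma is the classical commutation of the six-vertex transfer matrix
with its Hamiltonian. We prove it on $\ZZ$ by Sutherland's telescoping
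argument \cite{Sut}.

\begin{lemma}\label{commute}
We have $LTf=TLf$ for $f\in\mathcal C$, and $S_uT=TS_u$ for $u\ge0$.
\end{lemma}

\begin{proof}
Put $\kappa=(1-\beta)(1-q\beta)$. Expanding and using the braid relation and
then the quadratic relation in \eqref{hecke}, we get
\begin{align*}
L_xg_{x+1}g_x-g_{x+1}g_xL_{x+1}
&=(1-\beta)^2(\pi_x-\pi_{x+1})+\beta(1-\beta)(\pi_x^2-\pi_{x+1}^2)\\
&=\kappa(\pi_x-\pi_{x+1})=\kappa(g_{x+1}L_x-L_{x+1}g_x).
\end{align*}
Multiply on the left by $\cdots g_{x+3}g_{x+2}$, which commutes with $L_x$, and
on the right by $g_{x-1}g_{x-2}\cdots$, which commutes with $L_{x+1}$. This
gives
\begin{equation}\label{telescope}
L_xT-TL_{x+1}=\kappa\big(T^{(x)}-T^{(x+1)}\big),
\end{equation}
where $T^{(x)}=\EE[T_\omega\mid\omega(x)=1]-\EE[T_\omega\mid\omega(x)=0]$.
Activating bond $x$ affects only the block which then contains it. So for
$f\in\mathcal C$,
\[
\|T^{(x)}f\|\le\sum_y\beta^{|x-y|-1}\delta_y(f)\longrightarrow0
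\qquad\text{as }|x|\to\infty.
\]
Summing \eqref{telescope} over $x$ gives $LTf=TLf$. Since $\mathcal C$ is a
core and $T$ is bounded, $T$ commutes with the generator on its whole domain.
It therefore commutes with the resolvents and with the semigroup.
\end{proof}

The next lemma describes what happens to an extra swap. It either passes
through a time step or is absorbed by it, and in both cases only the law of
the noise on two bonds is changed. Define
\[
W_x(\omega)=(1-\omega(x+1))\left(\frac{1-q\beta}{\beta}\,\omega(x)
+\frac{q\beta}{1-\beta}\,(1-\omega(x))\right).
\]
Then $\EE W_x=1-\beta$ and $0\le W_x\le K$, where
$K=\max\{\beta^{-1},(1-\beta)^{-1}\}$.

\begin{lemma}\label{absorb}
For every $x$,
\[
\pi_xT=\EE\big[\omega(x)T_\omega\big]\,\pi_{x+1}
+\EE\big[W_x(\omega)T_\omega\big].
\]
\end{lemma}

\begin{proof}
The braid relation gives $\pi_x\pi_{x+1}g_x=g_{x+1}\pi_x\pi_{x+1}$. The
quadratic relation gives $\pi_xg_x=(1-q\beta)\pi_x+q\beta I$. Therefore
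\begin{align*}
\pi_xg_{x+1}g_x
&=\beta g_{x+1}\pi_x\pi_{x+1}+(1-\beta)\big((1-q\beta)\pi_x+q\beta I\big)\\
&=\EE\big[\omega(x)\,\pi_{x+1}^{\omega(x+1)}\pi_x^{\omega(x)}\big]\pi_{x+1}
+\EE\big[W_x(\omega)\,\pi_{x+1}^{\omega(x+1)}\pi_x^{\omega(x)}\big].
\end{align*}
Now multiply by the remaining factors of $T$, as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Fix $\xi$ and $n$. Below, $O(\cdot)$ and $C$ involve constants depending only
on $f$, $\beta$ and $q$. Let $\omega_1,\dots,\omega_n$ be independent copies of
$\omega$, and put
\[
F=T_{\omega_1}\cdots T_{\omega_n}f(\xi),\qquad J=T^nLf(\xi).
\]
Then $|F|\le\|f\|$ and $\EE F=T^nf(\xi)$. For $k\ge0$ and $1\le t\le n-k$
define
\[
Z^k_{x,t}=W_{x+k}(\omega_{t+k})\prod_{j=0}^{k-1}\omega_{t+j}(x+j).
\]
These variables satisfy
\begin{equation}\label{moments}
\EE Z^k_{x,t}=(1-\beta)\beta^k,\qquad \EE\big[(Z^k_{x,t})^2\big]\le K^2\beta^k.
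\end{equation}

Let $1\le r\le n$ and $t=n-r+1$. Insert $\pi_x$ just before step $t$, and apply
Lemma \ref{absorb} to the steps $t,\dots,n$ in turn. The swap is absorbed at
some step $t+k$, or else it passes through all $r$ steps. The term for the
second possibility has total mass $\beta^r$. Thus
\[
\Big|T^{t-1}\pi_xT^rf(\xi)-\sum_{k=0}^{r-1}\EE\big[Z^k_{x,t}F\big]\Big|
\le\beta^r\|f\|.
\]
By \eqref{moments}, $\sum_{k<r}\EE Z^k_{x,t}=1-\beta^r$. Subtracting $\EE F$
gives
\begin{equation}\label{response}
\Big|T^{t-1}L_xT^rf(\xi)-\sum_{k=0}^{r-1}\Cov\big(Z^k_{x,t},F\big)\Big|
\le2\beta^r\|f\|.
\end{equation}
By Lemma \ref{commute}, $J=\sum_xT^{t-1}L_xT^rf(\xi)$ for every choice of $r$.
So \eqref{cone} and \eqref{response} give
\[
J=\sum_{|x|\le vr}\ \sum_{k=0}^{r-1}\Cov\big(Z^k_{x,n-r+1},F\big)
+O\big(2^{-r}+r\beta^r\big).
\]
Divide by $r$ and sum over $r=1,\dots,n$. With $H_n=\sum_{r=1}^n1/r$ we obtain
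\begin{equation}\label{average}
H_nJ=\sum_{k=0}^{n-1}\Cov(Y_k,F)+O(1),\qquad
Y_k=\sum_{r=k+1}^n\ \sum_{|x|\le vr}\frac1r\,Z^k_{x,n-r+1}.
\end{equation}

The variable $Z^k_{x,t}$ depends only on those $\omega_l(y)$ with
$t\le l\le t+k$ and $y-l\in\{x-t,x-t+1\}$. So it is independent of
$Z^k_{x',t'}$ unless $|t-t'|\le k$ and $|(x-t)-(x'-t')|\le1$. For each $(x,t)$
there are at most $3(2k+1)$ such pairs $(x',t')$. Using \eqref{moments} and the
inequality $ab\le(a^2+b^2)/2$ for the coefficients, we find
\[
\Var Y_k\le3(2k+1)K^2\beta^k\sum_{r=1}^n\frac{2vr+1}{r^2}
\le C(k+1)\beta^kH_n.
\]
Now $|\Cov(Y_k,F)|\le\|f\|\sqrt{\Var Y_k}$ and
$\sum_k\sqrt{(k+1)\beta^k}<\infty$. So \eqref{average} yields
$H_n|J|\le C\sqrt{H_n}$. Since $H_n\ge\log n$, the theorem follows.
\end{proof}

\subsection{Invariant measures in continuous time}

We use Liggett's theorem \cite{Lig76} (see also \cite[Chapter VIII]{Lig85}):
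\textit{for $N=1$ and $q\in[0,1)$, the extremal invariant measures of R0 are
the Bernoulli measures $\nu_\rho$, $\rho\in[0,1]$, and the blocking measures
$M_w$.} The extension to several types uses his coupling method. We give the
details because we need it without translation invariance.

In the \textit{basic coupling} of copies of R0, each bond is sorted into
decreasing order of type at rate $1$, and into increasing order at rate $q$,
simultaneously in all copies.

\begin{lemma}\label{pair}
Let $\lambda$ be invariant for the basic coupling of two single-type processes
$\eta$ and $\zeta$. If both marginals of $\lambda$ are $\nu_\rho$, then
$\lambda(\eta=\zeta)=1$.
\end{lemma}

\begin{proof}
Call $x$ a discrepancy if $\eta(x)\ne\zeta(x)$, and give it the sign of
$\eta(x)-\zeta(x)$. Let $d_x$ be the $\lambda$-probability of a discrepancy at
$x$. Let $o_x$ be the probability of discrepancies of opposite signs at $x$ and
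$x+1$.

Suppose first that $o_x=0$ for all $x$. If $\eta$ and $\zeta$ are not ordered,
there are opposite discrepancies at some $x<y$ with no discrepancy between
them. Sort $[x,y]$ one bond at a time, moving common particles to the right and
common holes to the left. At some stage the two discrepancies become adjacent.
With positive probability these are the only updates touching $[x,y]$ in one
unit of time. By invariance, this contradicts $o\equiv0$. So almost surely
$\eta\le\zeta$ or $\zeta\le\eta$. Each of these two events is absorbing, so
$\lambda$ conditioned on either of them is invariant. Since $\nu_\rho$ is
extremal, the conditioned measure still has both marginals $\nu_\rho$. Ordered
configurations with the same law are equal, so $\eta=\zeta$ almost surely.

In general, count the discrepancies in an interval $[a,b]$. An update inside
the interval never increases the count, and it removes two discrepancies if it
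meets an opposite pair. An update at a boundary bond adds at most one, and only
if there is a discrepancy at the neighbouring outside site. Every bond is
updated at rate $1+q$, so invariance gives
\begin{equation}\label{flux}
2\sum_{x=a}^{b-1}o_x\le d_{a-1}+d_{b+1}.
\end{equation}
In particular $o_x\to0$ as $|x|\to\infty$. Hence any weak limit of translates
of $\lambda$ by distances tending to infinity falls under the first case. It
follows that $d_x\to0$ as $|x|\to\infty$. Now \eqref{flux} gives $o\equiv0$,
and the first case applies to $\lambda$ itself.
\end{proof}

\begin{proposition}\label{continuous}
For each $\brho$ there is exactly one R0-invariant measure $\mu_\brho$ with
projections $\nu_{\rho_1},\dots,\nu_{\rho_N}$. The extremal R0-invariant
measures are exactly the measures $\mu_\brho$ and $M_w$.
\end{proposition}

\begin{proof}
For existence, start from an ordered coupling of the $\nu_{\rho_k}$ and take a
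Ces\`aro limit point. Given two invariant measures with these projections, run
the basic coupling from their product and again take a Ces\`aro limit point.
Lemma \ref{pair} applies to the two $k$th projections for each $k$, so the two
measures are equal. Since each $\nu_{\rho_k}$ is extremal, uniqueness shows
that $\mu_\brho$ is extremal.

The set $\Omega_w$ is countable and closed under the dynamics, and $w$ can be
reached from each of its states. So the reversible measure $M_w$ is the only
invariant law on $\Omega_w$, and it is extremal.

Conversely, let $m$ be extremal. The associated stationary process is ergodic
in time. So are its projections, whose laws are therefore extremal and appear
in Liggett's list. If all of them are Bernoulli, then $m=\mu_\brho$ for some
$\brho$. Otherwise some $\eta^k$ equals $0$ far to the left and $1$ far to the
right. Since the projections are ordered, the law of each of them is then
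$\nu_0$, $\nu_1$ or a blocking measure. So, almost surely, $\xi$ equals its
largest type far to the left and its smallest type far to the right. Sorting a
long enough interval shows that $\xi\in\Omega_w$ for some $w$. There are
countably many such sets, so by extremality $m$ is carried by one of them, and
$m=M_w$.
\end{proof}

\subsection{Invariant measures in discrete time}

Two lemmas allow us to pass from one update order to another.

\begin{lemma}\label{fields}
Fix a cut $c$. Taking $m_t$ to be the law of $\xi_{c+t}$ defines a bijection
between laws of adapted fields and entrance laws for $P_{\eps(c)}$.
\end{lemma}

\begin{proof}
An adapted field gives an entrance law, and this entrance law determines the
law of the field. Conversely, given $(m_t)$, start on the cut $c-j$ with law
$m_{-j}$ and use independent instructions outside $\Delta_{c-j}$. These
constructions are consistent as $j\to\infty$. They define a field in which, for
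every $j$, $\xi_{c-j}$ is independent of the instructions outside
$\Delta_{c-j}$.

Let $c'$ be any cut, $A$ a finite set of sites, and $B$ a finite subset of
$\ZZ^2\setminus\Delta_{c'}$. The function $c_j=\max\{c-j,c'\}$ is a cut. For
large $j$ we have $\xi_{c'}=\xi_{c_j}$ on $A$, and $B$ is disjoint from
$\Delta_{c_j}$. Since $\xi_{c_j}$ is a function of $\xi_{c-j}$ and the
instructions in $\Delta_{c_j}\setminus\Delta_{c-j}$, it is independent of the
instructions in $B$. Hence the field is adapted.
\end{proof}

Call a family of probability measures $(m^\eps)$, indexed by all update orders,
an \textit{exchange family} if it is weakly continuous in $\eps$ (for the
product topology) and
\begin{equation}\label{exchange}
m^\eps g_x=m^{\eps'}\qquad\text{whenever }(\eps_x,\eps_{x+1})=(+,-).
\end{equation}
Here $\eps'$ is $\eps$ with these two signs interchanged.

The constant family $M_w$ is an exchange family, by reversibility. So is
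$(\nu^\eps_\rho)$. Indeed, the patterns $10$ and $01$ on bond $x$ have
probabilities $p$ and $\gamma p$ for some $p$. After $g_x$ the pattern $10$ has
probability $(1-\beta)p+q\beta\gamma p=\gamma p$, so the two probabilities are
interchanged.

\begin{lemma}\label{family}
For an exchange family, each $m^\eps$ is invariant for $P_\eps$. Moreover,
there is an adapted field in which $\xi_c$ has law $m^{\eps(c)}$ for every cut
$c$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{transport}
m^{\eps(c)}K_{c,c'}=m^{\eps(c')}\qquad\text{for all cuts }c\le c'.
\end{equation}
Suppose first that $\Delta_{c'}\setminus\Delta_c$ is finite. Add its elements
$(x,n)$ to $\Delta_c$ one at a time, in increasing order of $2n-x$. This
respects the order of every list. When $(x,n)$ is added, its predecessors
$(x-1,n-1)$ and $(x+1,n)$ are already present. So the current cut takes the
values $n-1,n-1,n$ at $x-1,x,x+1$. The addition applies $g_x$ and changes the
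signs at $(x,x+1)$ from $(+,-)$ to $(-,+)$. Thus \eqref{transport} follows from
\eqref{exchange}.

For general $c\le c'$, choose cuts $c_R\le c_R'$ which agree with $c$ and $c'$
on $[-R,R]$ and which differ from each other at only finitely many points. To
do this, keep $c'_R$ constant to the right of $R$, and let $c_R$ rise with
slope $1$ until the two meet. Going left from $-R$, keep $c_R$ constant and let
$c_R'$ fall until the two meet. For a cylinder function $f$, the backward
tracing of Section \ref{spacetime} stays inside $(-R,R)$ with probability
tending to $1$. Hence $K_{c_R,c_R'}f\to K_{c,c'}f$ uniformly. Continuity of the
family now gives \eqref{transport}.

Taking $c'=c+1$ proves invariance. By Lemma \ref{fields} there is then an
adapted field which has law $m^\eps$, with $\eps\equiv+$, on every constant
cut. By \eqref{transport}, its law on the cut $c_j=\max\{-j,c\}$ is
$m^{\eps(c_j)}$. Letting $j\to\infty$ finishes the proof.
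\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first treat R1. By Lemma \ref{family}, $\nu_\rho T=\nu_\rho$ and
$M_wT=M_w$. By Lemma \ref{commute}, $\mu_\brho T$ is invariant for R0. Its
projections are the $\nu_{\rho_k}$, so $\mu_\brho T=\mu_\brho$ by Proposition
\ref{continuous}. By Choquet's theorem every R0-invariant measure is a mixture
of extremal ones, so it is invariant for $T$.

Now let $(m_t)$ be an entrance law for $T$. For any cylinder function $f$,
Theorem \ref{estimate} gives
\[
|m_t(Lf)|=|m_{t-n}(T^nLf)|\le C/\sqrt{\log n}\qquad\text{for all }n\ge2.
\]
So $m_t$ is invariant for R0. It is therefore invariant for $T$, and
$m_{t+1}=m_t$. This proves (c) for R1. It also shows that R0 and R1 have the
same invariant measures, which gives (d) by reflection. Parts (a) and (b) for
R1 now follow from Proposition \ref{continuous}.

For a general order, choose a cut $c$ with $\eps(c)=\eps$. By Lemma
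\ref{fields}, an entrance law for $P_\eps$ comes from an adapted field. On the
constant cuts this field gives an entrance law for $T$, which we know is
constant. That entrance law determines the law of the field, which is therefore
invariant under $(x,n)\mapsto(x,n+1)$. So the law of $\xi_{c+t}$ does not
depend on $t$. This proves (c).

The same correspondence gives an affine bijection $\Phi$ from the
$T$-invariant measures to the $P_\eps$-invariant measures, sending the law on a
constant cut to the law on $c$. It commutes with taking projections. By Lemma
\ref{family}, $\Phi(M_w)=M_w$, and in the single-type model
$\Phi(\nu_\rho)=\nu^\eps_\rho$. So an invariant measure $m$ has projections
$\nu_{\rho_k}$ if and only if $\Phi(m)$ has projections $\nu^\eps_{\rho_k}$.
This gives (a), with $\mu^\eps_\brho=\Phi(\mu_\brho)$. An affine bijection
preserves extreme points, so (b) follows as well, using Choquet's theorem for
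the last sentence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{queues}]
Let $m^\eps$ be the law defined by \eqref{tandem}. We show that it has the
right projections and that $(m^\eps)$ is an exchange family. The result then
follows from Lemma \ref{family} and Theorem \ref{main}(a).

\textit{Projections and continuity.} We use Burke's argument, as in
\cite{MS}. Let $a$ and $s$ be independent with laws $\nu^\eps_\rho$ and
$\nu^\eps_{\rho'}$, where $\rho<\rho'$. Let $\theta$ and $\theta'$ be their
odds at a given site. The ratio $h=\theta/\theta'<1$ is the same at all sites.
Suppose the queue reaches this site with an independent length of law
$p_j=(1-h)h^j$, $j\ge0$. Then
\[
\PP(\text{new length }j,\ \text{departure})
=\frac{\theta'(p_{j+1}+\theta p_j)}{(1+\theta)(1+\theta')}
=p_j\,\frac{\theta}{1+\theta}.
\]
The probability of new length $j$ and no departure is $p_0/(1+\theta)$ if
$j=0$. For $j\ge1$ it is
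\[
\frac{p_j+\theta p_{j-1}}{(1+\theta)(1+\theta')}=\frac{p_j}{1+\theta}.
\]
So a queue started at a site $R$ with length of law $(p_j)$ has independent
departures with the same law as the arrivals. The means of the increments
$a(z)-s(z)$ are bounded above by a negative constant. By Hoeffding's
inequality, the departures in a fixed window agree with $D(a,s)$ with
probability tending to $1$ as $R\to\infty$, uniformly in $\eps$. The same holds
if the queue is started empty at $R$.

It follows that $D(a,s)$ has law $\nu^\eps_\rho$, and by induction $\eta^k$ has
law $\nu^\eps_{\rho_k}$. It also follows by induction that $\xi$ in a fixed
window equals a fixed function of finitely many coordinates of the $\alpha_k$,
with probability as close to $1$ as we wish, uniformly in $\eps$. This gives
continuity in $\eps$.

\textit{The exchange relation.} We use a one-bond version of the dual points of
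\cite{FM07,FM06}. Suppose $(\eps_x,\eps_{x+1})=(+,-)$, and let $\sigma$ change
the pattern $10$ on bond $x$ to $01$. Let $s$ have law $\nu^\eps_\rho$, let $b$
be an independent Bernoulli$(\beta)$ variable, and put $s'=\sigma^bs$. Define
$b'$ according to the pattern of $s$ on bond $x$:
\[
b'=\begin{cases}
b&\text{for }00\text{ and }11,\\
0&\text{for }01,\\
1&\text{for }10,\text{ if }b=1,\\
\text{a fresh Bernoulli}(\beta)\text{ variable}&\text{for }10,\text{ if }b=0.
\end{cases}
\]
The patterns $10$ and $01$ of $s$ have probabilities $p$ and $(1-\beta)p$ for
some $p$. So $s'$ shows $01$ with probability $p$, and it shows $01$ together
with $b'=1$ with probability $\beta p$. Given any other pattern of $s'$, $b'$
is clearly Bernoulli$(\beta)$. Hence $s'$ has law $\nu^{\eps'}_\rho$, and $b'$
is an independent Bernoulli$(\beta)$ variable.

We claim that for every arrival sequence $a$,
\begin{equation}\label{intertwine}
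\sigma^bD(a,s)=D(\sigma^{b'}a,s').
\end{equation}
Nothing changes to the right of $x+1$. Write $Q=Q(x+2)$ and
$e=\min\{1,Q+a(x)+a(x+1)\}$, and consider the departures at $(x,x+1)$ for each
pattern of $s$.
\begin{itemize}
\item For $00$ there are no departures on either side of \eqref{intertwine}.
\item For $01$ the departures are of the form $(0,\cdot)$, which $\sigma$
fixes. Also $s'=s$ and $b'=0$.
\item For $11$ and $Q=0$ the departures equal the arrivals. For $11$ and
$Q\ge1$ they are of the form $(\cdot,1)$, which $\sigma$ fixes, and they depend
on the arrivals only through $a(x)+a(x+1)$.
\item For $10$ the departures are $(e,0)$, for both $a$ and $\sigma a$. This
settles $b=0$. If $b=1$, both sides of \eqref{intertwine} give $(0,e)$, since
$(\sigma a)(x+1)=\max\{a(x),a(x+1)\}$.
\end{itemize}
In each case the total numbers of arrivals and departures on the two sites are
unchanged. So $Q(x)$ is unchanged, and so are the departures to the left of
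$x$. This proves \eqref{intertwine}.

Now put $b_N=b$. For $k=N,\dots,1$, apply the construction to $(\alpha_k,b_k)$
and call the result $(\alpha_k',b_{k-1})$. The $\alpha'_k$ are independent with
laws $\nu^{\eps'}_{\rho_k}$. By repeated use of \eqref{intertwine}, the
sequences $\sigma^b\eta^k$ are given by \eqref{tandem} with $\alpha'$ in place
of $\alpha$, simultaneously for all $k$. This is \eqref{exchange}.
\end{proof}

\subsection{Limits from arbitrary initial conditions}

\begin{proof}[Proof of Corollary \ref{limits}]
Suppose $m_jP_\eps^{t_j}\to m$ along a subsequence. By compactness we may pass
to a further subsequence along which $m_jP_\eps^{t_j+t}$ converges for every
$t\in\ZZ$. Since $P_\eps$ is Feller, the limits form an entrance law. By
Theorem \ref{main}(c), $m$ is invariant, and (i) follows from Theorem
\ref{main}(b). In the setting of (ii), every limit point is invariant with
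projections $\nu^\eps_{\rho_k}$, so it equals $\mu^\eps_\brho$.

In (iii) we have $m=(m\tau^{-j})P_\eps^{jt}$ for all $j\ge1$. So $m$ is
invariant by (i), and then $m=m\tau$. If $\tau$ is not the identity, the
translates $\tau^j\Omega_w$ are disjoint and have equal mass. Hence
$m(\Omega_w)=0$ for every $w$, and no blocking measure occurs in the mixture.
\end{proof}

\subsection{Multi-type models out of equilibrium}

\begin{proof}[Proof of Theorem \ref{ordering}]
Let $\mathcal P$ be a finite set of pairs of types $i<j$ present in $\xi$. Let
$G$ be the set of configurations in which $i$ is to the right of $j$ for every
pair in $\mathcal P$. This set is absorbing, so the limits
\[
p_1=\lim_{n\to\infty}T^n\one_G(\xi),\qquad
p_0=\lim_{u\to\infty}S_u\one_G(\xi)
\]
exist. As $\mathcal P$ varies they determine the laws of the final orderings,
by inclusion--exclusion. So it is enough to show that $p_0=p_1$. The types not
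occurring in $\mathcal P$ can be merged into finitely many classes without
affecting $G$, so Lemma \ref{commute} applies.

Let $B_d$ be the set of configurations in which, for some pair in $\mathcal P$,
$i$ is to the left of $j$ at distance at most $d$. From any state in $B_d$,
either dynamics reverses such a pair within a bounded time, with probability
bounded below. Indeed, it is enough that the interval between the two
particles is sorted one bond at a time while its boundary bonds stay inactive.
Each pair is reversed at most once, so the probability that some pair in
$\mathcal P$ is reversed after time $n$ tends to $0$. Hence
$T^n\one_{B_d}(\xi)\to0$ as $n\to\infty$, and likewise
$S_u\one_{B_d}(\xi)\to0$ as $u\to\infty$.

From a state outside $G\cup B_d$, the set $G$ can be reached only if more than
$d$ specified bonds are each activated at least once. So for fixed $u$,
\[
S_u\one_G(\xi)\le S_uT^n\one_G(\xi)=T^nS_u\one_G(\xi)
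\le T^n\one_G(\xi)+T^n\one_{B_d}(\xi)+(1-e^{-u})^d.
\]
Letting $n$, then $d$, then $u$ tend to infinity gives $p_0\le p_1$. In the
same way,
\[
T^n\one_G(\xi)\le S_uT^n\one_G(\xi)
\le S_u\one_G(\xi)+S_u\one_{B_d}(\xi)+\big(1-(1-\beta)^n\big)^d.
\]
Letting $u$, then $d$, then $n$ tend to infinity gives $p_1\le p_0$.
\end{proof}

\section{Fully parallel updates and other questions}

Theorem \ref{main} covers every rule in which the bonds are updated one after
another in a fixed order. It does not cover the fully parallel rule of
\cite[Section 5]{MS}. That rule is not a product of the kernels $g_x$, and its
basic coupling does not preserve the ordering of configurations. Our method
also needs $\beta$ to be the same at all bonds, since otherwise the sum in
Lemma \ref{commute} does not telescope.

We make no claim that the logarithmic rate in Theorem \ref{estimate} is sharp,
and it would be interesting to find the true worst-case rate. Finally,
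Corollary \ref{limits} identifies the possible limits but does not in general
say which one arises from a given initial condition. When the single-type
projections converge to the product measures $\nu^\eps_{\rho_k}$, part (ii)
answers this question.

\begin{thebibliography}{99}

\bibitem{Agg} A.~Aggarwal. Limit shapes and local statistics for the
stochastic six-vertex model. \textit{Comm. Math. Phys.} 376 (2020), 681--746.

\bibitem{ANP} A.~Aggarwal, M.~Nicoletti and L.~Petrov. Colored interacting
particle systems on the ring: stationary measures from Yang--Baxter equation.
arXiv:2309.11865.

\bibitem{AAV} G.~Amir, O.~Angel and B.~Valk\'o. The TASEP speed process.
\textit{Ann. Probab.} 39 (2011), 1205--1242.

\bibitem{BC} A.~Bufetov and K.~Chen. Mallows product measure.
arXiv:2402.09892.

\bibitem{BP} A.~Bufetov and L.~Petrov. Yang--Baxter field for spin
Hall--Littlewood symmetric functions. \textit{Forum Math. Sigma} 7 (2019).

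\bibitem{CM} P.~Chassaing and J.~Mairesse. A non-ergodic probabilistic
cellular automaton with a unique invariant measure. arXiv:1009.0143.

\bibitem{DH} H.~Drillick and L.~Haunschmid-Sibitz. The stochastic six-vertex
model speed process. arXiv:2408.10186.

\bibitem{FM06} P.~A. Ferrari and J.~B. Martin. Multiclass processes, dual
points and $M/M/1$ queues. arXiv:math-ph/0509045.

\bibitem{FM07} P.~A. Ferrari and J.~B. Martin. Stationary distributions of
multi-type totally asymmetric exclusion processes. \textit{Ann. Probab.} 35
(2007), 807--832.

\bibitem{Lig76} T.~M. Liggett. Coupling the simple exclusion process.
\textit{Ann. Probab.} 4 (1976), 339--356.

\bibitem{Lig85} T.~M. Liggett. \textit{Interacting Particle Systems}.
Springer, 1985.

\bibitem{Lin} Y.~Lin. Classification of stationary distributions for the
stochastic vertex models. arXiv:2205.10654.

\bibitem{Mar20} J.~B. Martin. Stationary distributions of the multi-type ASEP.
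\textit{Electron. J. Probab.} 25 (2020).

\bibitem{MS} J.~Martin and P.~Schmidt. Multi-type TASEP in discrete time.
arXiv:1002.3539.

\bibitem{Mou} T.~S. Mountford. A coupling of infinite particle systems.
\textit{J. Math. Kyoto Univ.} 35 (1995), 43--52.

\bibitem{NP} C.~M. Newman and M.~S.~T. Piza. Divergence of shape fluctuations
in two dimensions. \textit{Ann. Probab.} 23 (1995), 977--1005.

\bibitem{RV} A.~F. Ram\'irez and S.~R.~S. Varadhan. Relative entropy and
mixing properties of interacting particle systems. \textit{J. Math. Kyoto
Univ.} 36 (1996), 863--875.

\bibitem{Sut} B.~Sutherland. Two-dimensional hydrogen bonded crystals without
the ice rule. \textit{J. Math. Phys.} 11 (1970), 3183--3186.

\end{thebibliography}

\end{document}
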